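# SO(3) "Nuclear Physics" in Two and Three Dimensions without Four-Fermi Couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $SO(3)$ quantum link model with adjoint quarks is a toy model of nuclear physics with fermionic baryons. Evidence for its chiral symmetry breaking and nuclear binding has come from one-dimensional chains with four-Fermi couplings and from a single plaquette. Here we prove that in $(2+1)$ and $(3+1)$ dimensions the gauge dynamics alone produces both phenomena in the thermodynamic limit. For massless quarks, no four-Fermi terms, and a hopping amplitude that is small compared with the plaquette coupling, the chiral condensate has long-range order at zero and low temperature. The baryon has a mass gap that is uniform in the volume, and the binding inequality $M_B<BM_1$ holds for every baryon number $B\ge2$. The key step is an explicit lower bound on the energy of static quarks, which needs no knowledge of the pure gauge vacuum.

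## Introduction

In Quantum Chromodynamics (QCD), the interaction of nearly massless quarks with gluons breaks chiral symmetry, gives baryons their mass, and binds them into nuclei. A toy model is most useful for quantum simulation if its gauge field is likewise responsible for these effects.

Rico et al. [1] proposed an $SO(3)$ quantum link model for this purpose. In $(1+1)$ dimensions they mapped it to a spin-$\frac32$ chain and found chiral symmetry breaking and few-baryon binding numerically. The symmetry breaking in that chain is driven by four-Fermi couplings, and without them the chain is conformal. In $(2+1)$ dimensions, Maiti et al. [2] studied the theory without matter. Van Goffrier et al. [3] included fermions on a single plaquette and found a chiral condensate at small $g$. We know of no infinite-volume result for the model with matter beyond one spatial dimension.

Rigorous results exist for other theories. Salmhofer and Seiler [4] proved chiral symmetry breaking in Euclidean $U(N)$ lattice gauge theories at infinite coupling. Goto and Koma [5] and Fabbri and Goller [6] did so in four-Fermi models without gauge fields. Faria da Veiga and O'Carroll [7] obtained two-baryon bound states in strongly coupled lattice QCD with heavy quarks.

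In this paper we establish chiral symmetry breaking, a baryon mass gap and nuclear binding for the model of [1] on the square and cubic lattices. The mechanism is familiar from strong-coupling expansions [8]: virtual hopping induces an antiferromagnetic interaction. Proofs of order from induced interactions include [9] and the recent preprint [10]. In [8–10] the unperturbed problem is a sum of commuting terms. Here it is the plaquette Hamiltonian, which is unsolved and has no small parameter. We show that one operator inequality for this Hamiltonian is enough, and we prove that inequality.

## The $SO(3)$ quantum link model on square and cubic lattices

Let $\Lambda=(\mathbb Z/L\mathbb Z)^d$, with $d\in\{2,3\}$ and $L$ a multiple of 4. Each site carries three fermion modes $\psi^a_x$ and one spin-$\frac12$ operator $\vec\sigma_{x,i}$ for each of its half-links $i=\pm1,\dots,\pm d$. The gauge invariant operators of [1] are

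$$B_{x,i}=\sum_a\psi_x^a\sigma^a_{x,i},\qquad n_x=\sum_a\psi_x^{a\dagger}\psi^a_x,\qquad \Phi_{x,ij}=\vec\sigma_{x,i}\cdot\vec\sigma_{x,j}.$$

We take the Hamiltonian of [1] with $m=G=V=0$:

$$H=H_\square+\sum_\ell T_\ell,\qquad H_\square=-K\sum_\square W_\square,\qquad T_\ell=-t s_\ell\big(B^\dagger_{x,k}B_{x+\hat k,-k}+\text{h.c.}\big).\tag{1}$$

Here $K=1/(2g^2)$, and $W_\square$ is the product of the operators $\Phi$ at the four corners of a plaquette. On the link $\ell=(x,x+\hat k)$ the staggered sign is $s_\ell=(-1)^{x_1+\dots+x_{k-1}}$. The fermions are antiperiodic, so $s_\ell$ has an extra minus sign when $x_k=L-1$.

We always impose Gauss' law. The fermions at $x$ form a color singlet if $n_x=0,3$, and a triplet if $n_x=1,2$. The $2d$ spins at $x$ must then have total spin 0 or 1, respectively. This leaves 10 states per site for $d=2$ and 28 for $d=3$. We define

$$X_x=\mathbf 1[n_x\in\{1,2\}],\qquad N=\sum_xX_x,\qquad \tau_x=\operatorname{sign}\big(n_x-\tfrac32\big).$$

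The baryon number and the chiral order parameter are

$$B=\sum_x\big(n_x-\tfrac32\big),\qquad \mathcal O=\sum_x(-1)^x\big(n_x-\tfrac32\big),$$

where $(-1)^x=(-1)^{x_1+\dots+x_d}$. The discrete chiral symmetry is a shift by one lattice spacing, and it reverses $\mathcal O$.

Let $E_B$ be the lowest energy at baryon number $B$, and let $M_B=E_B-E_0$. Appendix A shows that $E_0$ is the overall ground state energy. It also establishes the chessboard estimate (A.2), which we use repeatedly.

## The energy of static quarks

The operator $H_\square$ commutes with every $n_x$. Let $E_\square$ be its lowest eigenvalue at $N=0$.

**Proposition.** *For every $L$,*

$$H_\square\ge E_\square+\Delta N,\qquad \Delta=\begin{cases}11K,&d=2,\\ \frac34K,&d=3.\end{cases}\tag{2}$$

*Proof.* Select a set of plaquettes that contains every link exactly once. For $d=2$, take a checkerboard. For $d=3$, take the plaquettes in the planes $(k,l)=(1,2),(2,3),(3,1)$ whose base point has $x_k$ even and $x_l$ odd.

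Put the two spins at each corner of each selected plaquette into a singlet. In this state $\Phi=-3$ on those corners, and $\langle\Phi\rangle=0$ on all others. There are $d|\Lambda|/4$ selected plaquettes, so

$$E_\square\le-\tfrac14\,81d\,K|\Lambda|.$$

Let $E^{\rm trip}$ be the lowest eigenvalue of $H_\square$ at $N=|\Lambda|$. Appendix B proves that

$$E^{\rm trip}\ge-\tfrac14\gamma_dK|\Lambda|,\qquad\gamma_2=118,\quad\gamma_3=240.\tag{3}$$

Thus $E^{\rm trip}-E_\square\ge\Delta|\Lambda|$.

Now let $Z(X)$ be the trace of $e^{-\beta H_\square}$ at fixed values of all $X_x$. The chessboard estimate with single-site blocks gives

$$Z(X)\le Z(X\equiv0)^{1-N/|\Lambda|}\,Z(X\equiv1)^{N/|\Lambda|}.$$

Letting $\beta\to\infty$ yields (2). ∎

## Phase diagram at small $tg^2$

In the proofs of this section we set $K=1$ and take $t>0$ small. The constants $C$, $C_1$, $c_1$ are positive and depend only on $d$. The value of $C$ may change from line to line.

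For a link $\ell=(x,y)$, define the projectors

$$Q_\ell=(1-X_x)(1-X_y),\qquad Y_\ell=1-Q_\ell,\qquad D_\ell=\tfrac12(1-\tau_x\tau_y).$$

Since $Q_\ell T_\ell Q_\ell=0$, the hopping term splits as

$$T_\ell=A_\ell+A_\ell^\dagger+R_\ell,\qquad A_\ell=T_\ell Q_\ell=Y_\ell A_\ell,\qquad R_\ell=Y_\ell T_\ell Y_\ell .$$

The operator $A_\ell$ changes $(n_x,n_y)$ from $(0,3)$ to $(1,2)$, or from $(3,0)$ to $(2,1)$. It therefore conserves every $\tau_z$. We have $B_{x,i}B_{x,i}^\dagger=3$ at $n_x=0$ and $B_{x,i}^\dagger B_{x,i}=3$ at $n_x=3$, so

$$A_\ell^\dagger A_\ell=9t^2Q_\ell D_\ell.\tag{4}$$

For any $\eta>0$, expanding $(\eta Y_\ell+A_\ell)^\dagger(\eta Y_\ell+A_\ell)\ge0$ gives

$$A_\ell+A^\dagger_\ell\ge-\eta Y_\ell-\frac{9t^2}{\eta}D_\ell.\tag{5}$$

Let $H'$ be $H$ with any subset of the hopping terms removed, and let $E'$ be its ground state energy. States without fermions are annihilated by all $T_\ell$, so $E'\le E_\square$. We combine (2), (5) with $\eta=\Delta/(8d)$, the bound $R_\ell\ge-CtY_\ell$, and $\sum_\ell Y_\ell\le2dN$. For small $t$ this gives

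$$H'\ge E'+\frac\Delta2N-C_1t^2|\Lambda|.\tag{6}$$

A convex combination of (6) with $H'\ge E'$ then gives

$$H'-\epsilon N\ge E'-\frac{2\epsilon}{\Delta}C_1t^2|\Lambda|,\qquad 0\le\epsilon\le\frac\Delta2.\tag{7}$$

### Mimicking nuclear physics: spontaneous chiral symmetry breaking

**Theorem 1.** *Let $d=2$ or $3$. For every $\delta>0$ there are $a\ge1$ and $t_0>0$ such that, for $0<t\le t_0K$, $\beta\ge aK/t^2$ and every $L$, the Gibbs state of (1) satisfies*

$$\frac{\langle\mathcal O^2\rangle_\beta}{|\Lambda|^2}\ge\frac94-\delta .$$

*This includes the ground state limit $\beta\to\infty$.*

The largest possible value is $\frac94$, so the condensate is almost saturated.

*Proof.* Fix a direction $k$ and a parity. Let $S$ consist of the links $(x,x+\hat k)$ for which $x_k$ has that parity. These $|\Lambda|/2$ links are disjoint. Put

$$H_S=H-\sum_{\ell\in S}T_\ell,\qquad D=\sum_{\ell\in S}D_\ell,\qquad \Pi=\mathbf 1[D=0],$$

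and let $E_S$ be the ground state energy of $H_S$.

*i) Hopping across $S$ lowers the energy.* Removing $S$ divides the lattice into $L/2$ slabs. They are coupled only by $H_\square$, which contains no fermion operators. The maps $\psi_x\to e^{i\varphi}\psi_x$ and $\psi_x\to(-1)^x\psi_x^\dagger$, applied in one slab only, therefore preserve $H_S$. They also preserve Gauss' law.

Let $\rho$ be the normalized projector onto the ground space of $H_S$. It is invariant under both maps, and $\langle N\rangle_\rho\le Ct^2|\Lambda|$ by (6).

For $\ell\in S$, the phase symmetry gives $\langle T_\ell\rangle_\rho=0$. It also removes the terms of $T_\ell^2$ that transfer two fermions. The particle-hole symmetry exchanges $D_\ell$ with $1-D_\ell$ and fixes $Q_\ell$. With (4), this shows

$$\langle Q_\ell T_\ell^2\rangle_\rho=\langle T_\ell^2Q_\ell\rangle_\rho=9t^2\langle Q_\ell D_\ell\rangle_\rho=\tfrac92t^2\langle Q_\ell\rangle_\rho .$$

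Set $\Gamma=\sum_{\ell\in S}(A_\ell-A_\ell^\dagger)$. Since $\rho$ commutes with $H_S$ and $T_\ell Q_\ell T_\ell\le Ct^2Y_\ell$,

$$\langle[\Gamma,H]\rangle_\rho=\sum_{\ell\in S}\big\langle2T_\ell Q_\ell T_\ell-Q_\ell T_\ell^2-T_\ell^2Q_\ell\big\rangle_\rho\le-\tfrac92t^2|\Lambda|+Ct^2\langle N\rangle_\rho\le-4t^2|\Lambda| .$$

Locality gives $\|[\Gamma,[\Gamma,H]]\|\le Ct^2|\Lambda|$. The trial state $e^{-\kappa\Gamma}\rho\,e^{\kappa\Gamma}$ thus has energy at most $E_S-(4\kappa-C\kappa^2)t^2|\Lambda|$. A small fixed $\kappa>0$ gives

$$E_0\le E_S-c_1t^2|\Lambda|.\tag{8}$$

*ii) The event $D=0$ is exponentially unlikely.* We use a time-dependent exponential weight, in the spirit of the exponential localization of Fröhlich and Lieb [11].

Let $H_\lambda=e^{-\lambda D}He^{\lambda D}$ for $\lambda\ge0$. Only the terms $R_\ell$ fail to commute with $D$, and each changes $D$ by at most 2. After conjugation they still have the form $Y_\ell(\cdots)Y_\ell$, with norm at most $Cte^{2\lambda}$. Applying (5) on $S$ bounds the Hermitian part of $H_\lambda$:

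$$\operatorname{Re}H_\lambda+hD\ge H_S-\big(\eta+Cte^{2\lambda}\big)N,\qquad h=9t^2/\eta .$$

Fix $\eta\le\Delta/4$ with $4\eta C_1/\Delta\le c_1/2$. Given $a\ge1$, take $t$ so small that $Cte^{18a/\eta}\le\eta$. Then (7) and (8) imply

$$\operatorname{Re}H_\lambda+hD\ge E_0+\tfrac12c_1t^2|\Lambda|,\qquad 0\le\lambda\le9a/\eta.\tag{9}$$

The vector $v(u)=e^{-huD}e^{-uH}v(0)$ satisfies $v'=-(H_{hu}+hD)v$. Inequality (9) therefore bounds the decay of $\|v(u)\|$ up to the time $u_*=a/t^2$. Since $\Pi e^{-huD}=\Pi$, we obtain

$$\big\|\Pi e^{-u_*(H-E_0)}\big\|\le e^{-c_1a|\Lambda|/2}.$$

For $\beta\ge u_*$ we have $e^{-\beta(H-E_0)}\le e^{-u_*(H-E_0)}$ and $\operatorname{Tr}e^{-\beta(H-E_0)}\ge1$. Hence

$$\langle\Pi\rangle_\beta\le\varepsilon^{|\Lambda|},\qquad\varepsilon=28\,e^{-c_1a/2}.\tag{10}$$

We take $a$ large, so that $\varepsilon<1$.

*iii) Peierls argument.* The commuting variables $\xi_x=(-1)^x\tau_x$ have a joint probability distribution in the Gibbs state. Their domain walls are dual to the links with $D_\ell=0$.

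Any set $F$ of links has at least $|F|/(2d)$ members in one of the $2d$ possible sets $S$. Apply the chessboard estimate with the links of that $S$ as two-site blocks. By (10),

$$\text{Prob}\big(D_\ell=0\text{ for all }\ell\in F\big)\le\langle\Pi\rangle_\beta^{\,2|F\cap S|/|\Lambda|}\le\varepsilon^{|F|/d}.$$

If $\xi_x\ne\xi_y$, then some connected domain wall either encloses $x$ or $y$, or has at least $L$ faces. In both cases, a wall with $n$ faces lies within distance $Cn$ of $x$ or $y$. There are at most $C^n$ such walls, so

$$\text{Prob}(\xi_x\neq\xi_y)\le\sum_{n\ge1}\big(C\varepsilon^{1/d}\big)^n.$$

This is as small as we wish for large $a$, uniformly in $x$, $y$ and $L$.

Finally, $\mathcal O=\sum_x\xi_x(\frac32-X_x)$, which implies

$$\mathcal O^2\ge\tfrac94\Big(\sum_x\xi_x\Big)^2-3|\Lambda|N.$$

The entropy is at most $|\Lambda|\log28$, so $\langle H\rangle_\beta-E_0\le\beta^{-1}|\Lambda|\log28$. Then (6) gives $\langle N\rangle_\beta\le Ct^2|\Lambda|$. Choosing first $a$ and then $t_0$ completes the proof. ∎

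### Mimicking nuclear physics: massive baryons from massless quarks

**Theorem 2.** *Let $d=2$ or $3$, and let $t/K>0$ be sufficiently small. For every $L$ and every $B$ not divisible by 3,*

$$M_B\ge\Delta-\frac{CK}{\log(K/t)} .$$

Inequality (6) does not imply this, because its error term grows with the volume. We instead follow the world line of the baryon.

*Proof.* Expand $e^{-uH}$ in a Dyson series in the hopping terms, as a sum over histories of the occupation numbers. Call a site *quiet* if $X_x=0$ throughout the time interval, and *active* otherwise. Both ends of every hop are active.

For disjoint $F,F'\subset\Lambda$, let $\mathcal U(F,F')$ be the sum over histories in which all sites of $F$ are active and all sites of $F'$ are quiet. Equivalently,

$$\mathcal U(F,F')=\sum_{F''\subset F}(-1)^{|F''|}\lim_{h\to\infty}\exp\Big[-u\Big(H+h\sum_{x\in F'\cup F''}X_x\Big)\Big].$$

This operator is Hermitian. Apply the chessboard estimate to $\operatorname{Tr}\mathcal U(F,F')^{2p}$, take the $2p$-th root, and let $p\to\infty$. We have $\|\mathcal U(\emptyset,\emptyset)\|=e^{-uE_0}$ and $\|\mathcal U(\emptyset,\Lambda)\|=e^{-uE_\square}\le e^{-uE_0}$, so the result is

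$$\|\mathcal U(F,F')\|\le e^{-uE_0}\,\omega^{|F|},\qquad \omega^{|\Lambda|}=e^{uE_0}\|\mathcal U(\Lambda,\emptyset)\|.\tag{11}$$

In a term of $\mathcal U(\Lambda,\emptyset)$ with $n$ hops, at least $|\Lambda|-2n$ sites are untouched. These sites must have $X_x=1$ throughout. By (2),

$$\|\mathcal U(\Lambda,\emptyset)\|\le e^{-uE_\square}\sum_{n\ge0}\frac{(Ctu|\Lambda|)^n}{n!}e^{-u\Delta(|\Lambda|-2n)} .$$

Thus $\omega\le\exp(-u\Delta+Ctue^{2u\Delta})$. We choose $u=\log(1/t)/(3\Delta)$, which gives $\omega\le Ce^{-u\Delta}=Ct^{1/3}$.

Now divide the time interval of $e^{-nuH}$ into $n$ steps of length $u$. Each history defines a set of active cells in $\Lambda\times\{1,\dots,n\}$. Split this set into nearest-neighbor connected components. The charge of a component at a given time is the sum of $n_x$ modulo 3 over its cells in the current step.

This charge is constant in time. Within a step, each hop connects two cells of the same component. At the boundary between two steps, a site with $n_x\not\equiv0$ is active in both steps, and those two cells are connected.

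The charges add up to $B$ modulo 3. If $3\nmid B$, some component has non-zero charge and therefore meets all $n$ steps. Call a connected set of cells with this property *spanning*.

Expand the indicator of the existence of a spanning component by inclusion-exclusion. Each term requires distinct spanning sets $\mathcal C_1,\dots,\mathcal C_r$ to be components, with $r\ge1$. If this is possible, it means that their cells are active and their outer boundaries are quiet. The term is then a product of $n$ operators of the form $\mathcal U(F,F')$. By (11) its norm is at most $e^{-nuE_0}\omega^{\sum_j|\mathcal C_j|}$. Therefore

$$e^{-nuM_B}\le\exp\Big(\sum_{\mathcal C\text{ spanning}}\omega^{|\mathcal C|}\Big)-1\le\exp\Big(|\Lambda|\sum_{j\ge n}(C\omega)^j\Big)-1 .$$

The last step uses that a spanning set has at least $n$ cells and contains a cell in the first step. Letting $n\to\infty$ at fixed $L$ gives $e^{-uM_B}\le C\omega$, and so $M_B\ge\Delta-C/u$. ∎

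### Mimicking nuclear physics: binding at every baryon number

Following [1], we say that baryon number $B$ is bound if $M_B<BM_1$.

**Theorem 3.** *Let $d=2$ or $3$, and let $t/K>0$ be sufficiently small. Then $M_1\le CK$. For each $B\ge2$ and all sufficiently large $L$,*

$$M_B\le\begin{cases}CBt^2/K,&3\mid B,\\ M_1+CBt^2/K,&3\nmid B.\end{cases}$$

*In particular, $M_B<BM_1$, with a binding energy of at least $B\Delta/8$.*

*Proof.* Let $\Psi$ be a normalized lowest state in a sector $B'$, and let $\nu=\langle N\rangle_\Psi/|\Lambda|$. By (6),

$$\nu\le C\big(t^2+M_{B'}/|\Lambda|\big).$$

Put $P_x=\mathbf 1[n_x=0]$. At most $|\Lambda|/2+B'/3$ sites have $n_x=3$. Hence $\sum_x\langle P_x\rangle_\Psi\ge|\Lambda|/4$ whenever $\nu$ and $B'/|\Lambda|$ are small.

First take $B'=0$ and a site with $\langle P_x\rangle_\Psi\ge\frac14$. The trial state $B^\dagger_{x,1}\Psi$ has squared norm at least $\frac34$, and $\|[H,B^\dagger_{x,1}]\|\le C$. Thus $M_1\le C$. Particle-hole symmetry gives $M_{-1}=M_1$.

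Next consider $\Theta_x^\dagger=\psi_x^{1\dagger}\psi_x^{2\dagger}\psi_x^{3\dagger}$. This operator is gauge invariant, raises the baryon number by 3, and commutes with $H_\square$. It satisfies $\Theta_x\Theta_x^\dagger=P_x$, and $\Theta_xT_\ell\Theta^\dagger_x=0$ for $\ell\ni x$. Consequently,

$$\sum_x\big\langle\Theta_x(H-E_{B'})\Theta_x^\dagger\big\rangle_\Psi=-\sum_x\sum_{\ell\ni x}\langle P_xT_\ell\rangle_\Psi\le Ct\sum_\ell\langle Y_\ell\rangle_\Psi^{1/2}\le Ct\sqrt\nu\,|\Lambda| .$$

Here we used $T_\ell=Y_\ell T_\ell+Q_\ell T_\ell Y_\ell$ and the Cauchy–Schwarz inequality. Dividing by $\sum_x\|\Theta_x^\dagger\Psi\|^2\ge|\Lambda|/4$ gives

$$M_{B'+3}\le M_{B'}+Ct\sqrt\nu .$$

Iterate this from $B'=-1$, $0$ or $1$. For fixed $B$ and large $L$, we have $\nu\le Ct^2$ at each step, and the stated bounds follow.

Finally, Theorem 2 gives $M_1\ge\Delta/2$. Hence $BM_1-M_B\ge B\Delta/4-CBt^2\ge B\Delta/8$. ∎

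## Conclusions

In two and three spatial dimensions, the $SO(3)$ quantum link model needs no four-Fermi couplings to break chiral symmetry, generate a baryon mass, and bind baryons. At small $t/K=2tg^2$ the baryon mass is of order $K$, and chiral order persists at least up to temperatures of order $t^2/K$. These statements hold in the thermodynamic limit and can serve as checks on quantum simulations.

The admissible range of $t/K$ is independent of the volume, but it is small and we have not optimized it. The binding theorem compares ground state energies and does not describe the internal structure of the "nuclei". The restoration of chiral symmetry at finite density and the continuum limit remain open.

## Appendix A. Reflection positivity

We adapt the reflection positivity of fermions with flux $\pi$, due to Lieb [12] (see also [13]), to quantum links. Let $\theta$ be the reflection in a pair of planes that bisect links and divide $\Lambda$ into halves $\Lambda_\pm$.

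**Signs.** The product of the $s_\ell$ is $-1$ around every plaquette and along every straight winding line. We claim that there are signs $\zeta_x$ on $\Lambda_+$ with

$$\zeta_x\zeta_y=-s_{xy}\,s_{\theta x,\theta y}\ \text{ on links inside }\Lambda_+,\qquad \zeta_x=-s_{x,\theta x}\ \text{ on cut links}.$$

The right side of the first equation has product $+1$ around all plaquettes and winding lines of $\Lambda_+$. That equation therefore determines $\zeta$ up to an overall sign. The flux through the cut plaquettes shows that $\zeta_xs_{x,\theta x}$ is constant along each plane. A perpendicular winding line has an odd number $L/2-1$ of links inside $\Lambda_+$, so the two constants agree. We choose the overall sign to make them $-1$.

**The reflection.** Replace $\psi_x$ on $\Lambda_+$ by $\tilde\psi_x=(-1)^{\sum_{y\in\Lambda_+}n_y}\psi_x$. The two halves now act on separate factors of an ordinary tensor product. Terms inside $\Lambda_+$ keep their form. The hopping term on a cut link becomes $-ts_\ell(\tilde B^\dagger\otimes B+\tilde B\otimes B^\dagger)$.

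Define an antiunitary map between the factors, acting on operators as $F\mapsto\bar F$, by

$$\tilde\psi^a_x\mapsto\zeta_x\psi^{a\dagger}_{\theta x},\qquad\vec\sigma_{x,i}\mapsto-\vec\sigma_{\theta x,\theta i}.$$

It reverses the gauge generators, so it preserves Gauss' law. It sends $n_x$ to $3-n_{\theta x}$, and it sends $X_x$, $D_\ell$ and $\Phi_{x,ij}$ to their mirror images.

The first condition on $\zeta$ ensures that the Hamiltonian $H_+$ of $\Lambda_+$ is mapped to that of $\Lambda_-$. By the second, each cut link contributes $-t\sum\Omega\otimes\bar\Omega$, summed over $\Omega=\tilde B,\tilde B^\dagger$. Each cut plaquette contributes $-K\,\Omega\otimes\bar\Omega$, where $\Omega$ is the product of its two corner operators in $\Lambda_+$. Absorbing the coefficients, we have

$$H=H_+\otimes1+1\otimes\bar H_+-\sum_j\Omega_j\otimes\bar\Omega_j.\tag{A.1}$$

**Consequences.** Consider the trace of a product of factors $F_j\otimes\bar F_j'$ and $\exp[-u_j(H+U_j\otimes1+1\otimes\bar U_j')]$, with $u_j\ge0$. Expanding in the last term of (A.1) writes this trace as a sum, with positive weights, of terms $z(F,U)\,\overline{z(F',U')}$. The trace is thus a positive semidefinite form in the data on the two halves, and it obeys the Cauchy–Schwarz inequality.

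We can now apply the chessboard estimate [11, 14], which reads as follows. Tile $\Lambda$ by $n_b$ equal rectangular blocks, with an even number along each axis. Let $Z$ be a multilinear function of data $f_b$ attached to the blocks, invariant under block translations. If $Z$ obeys this positivity for every reflection between blocks, then

$$|Z(\{f_b\})|\le\prod_bZ(f_b\text{ on every block})^{1/n_b}.\tag{A.2}$$

The data used above are the insertions $1$, $X_x$, $1-X_x$ and $1-D_\ell$, and formal real linear combinations of time-dependent potentials $h(u)X_x$. Each is mapped to its mirror image, so (A.2) applies to all of them.

Finally, $e^{i\varphi B}$ has the form $F\otimes\bar F$, so $\operatorname{Tr}e^{i\varphi B}e^{-\beta H}\ge0$. The largest Fourier coefficient of this function of $\varphi$ is therefore the one with $B=0$. Letting $\beta\to\infty$ shows that $E_B\ge E_0$ for all $B$.

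## Appendix B. Energy of the triplet sector

We prove (3). Fix occupation numbers $n_x\in\{1,2\}$. The physical states at a site can be identified with the states of $2d$ spins that have $S=S^3=1$. Let $\mathcal V$ be the real span of these states. Call a pair $e$ of half-links a *corner* if they are perpendicular, and *straight* if they are opposite. Each site has $n_c=2d(d-1)$ corners, and each $\Phi_e$ is a real symmetric operator on $\mathcal V$.

### Reduction to one site

Below we construct a positive definite quartic form $q$ on $\mathcal V$ with

$$\sum_{\text{corners }e}q(\Phi_ev)\le\gamma_d\,q(v).\tag{B.1}$$

Such polynomial Lyapunov functions are a standard tool for matrix products [15]. Since $q(v)$ is comparable to $\|v\|^4$, iterating (B.1) gives

$$\sum_{e_1,\dots,e_n}\big(\operatorname{Tr}_{\mathcal V}\Phi_{e_1}\cdots\Phi_{e_n}\big)^4\le C\gamma_d^{\,n}.\tag{B.2}$$

Place independent Poisson processes of rate $K$ on the $n_c|\Lambda|/4$ plaquettes, over the time interval $[0,\beta]$. Let $f_x$ be the trace of the time-ordered product of corner operators at $x$, with one factor for each event on a plaquette containing $x$. Expanding the exponential gives

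$$\operatorname{Tr}e^{-\beta H_\square}=e^{\beta Kn_c|\Lambda|/4}\;\mathbb E\prod_xf_x .$$

Finner's generalized Hölder inequality [16] states that, if each of a family of independent variables enters exactly four of the functions $f_x$, then

$$\mathbb E\prod_x|f_x|\le\prod_x\big(\mathbb E|f_x|^4\big)^{1/4}.$$

By (B.2), $\mathbb Ef_x^4\le Ce^{\beta K(\gamma_d-n_c)}$. Hence $\operatorname{Tr}e^{-\beta H_\square}\le(Ce^{\beta K\gamma_d})^{|\Lambda|/4}$, and $\beta\to\infty$ gives (3).

### Valence bond states

The space $\mathcal V$ is spanned by the normalized states $w$ with $d-1$ singlet pairs and two unpaired up spins. Up to sign, there are 6 such states for $d=2$ and 45 for $d=3$. With positive weights $\phi_w$, we set

$$q(v)=\sum_w\phi_w\langle w,v\rangle^4,\qquad\text{so that}\qquad q(\Phi_ev)=\sum_w\phi_w\langle\Phi_ew,v\rangle^4 .$$

The states form *triples* that satisfy $w+w'+w''=0$ for suitable signs. There are two types:

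- Type I consists of the three singlet pairings of four spins, with the unpaired spins fixed.
- Type II consists of the three positions of one singlet among three spins, with the third spin up and all other spins fixed.

If $e$ is a singlet of $w$, then $\Phi_ew=-3w$. If $e$ is the unpaired pair, then $\Phi_ew=w$. Otherwise $e$ joins two singlets, or a singlet and an unpaired spin, and so selects a triple containing $w$. Exchanging the two spins of $e$ sends $w$ to $-w'$ or $-w''$. Since $\Phi_e$ equals twice this exchange minus 1,

$$\Phi_ew=\pm(w'-w'').$$

Let $x,y,z$ be the scalar products of $v$ with $w,w',w''$, so that $x+y+z=0$. Then

$$(y-z)^4+(z-x)^4+(x-y)^4=9(x^4+y^4+z^4),\tag{B.3}$$

$$4(y^4+z^4)-5x^4\le(y-z)^4\le8(y^4+z^4)-x^4.\tag{B.4}$$

In (B.4), the left inequality has difference $\frac12[(y-z)^2-3x^2]^2$, and the right one has difference $6x^2(y-z)^2$.

### The square lattice

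Take all $\phi_w=1$. Enlarge the left side of (B.1) by including the two straight pairs. Each $w$ then contributes $81+1$ directly. It also lies in two triples, and each member of a triple is led to that triple by two pairs $e$. By (B.3), the total coefficient of $\langle w,v\rangle^4$ is $82+2\cdot2\cdot9=118$.

### The cubic lattice

A state $w$ divides the six half-links into three pairs, of which none, one or all are straight. We assign weights by class. The last column is the contribution of those corners that are pairs of $w$.

| Class | Straight pairs | $\phi_w$ | Direct contribution |
|---|---|---|---|
| 1 | none | 10 | $163\cdot10=1630$ |
| 2 | only the unpaired pair | 11 | $162\cdot11=1782$ |
| 3 | only one singlet | 4 | $82\cdot4=328$ |
| 4 | all three | 2 | $0$ |

Every triple has one distinguished member, with scalar product $x$, and two members of a common class, with scalar products $y,z$. Let $r$ be the number of corners that lead to the triple from the distinguished member, and $r'$ the number from each of the others. Multiplying by the respective weights gives $p$ and $p'$. By (B.3), the triple contributes

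$$p(y-z)^4+p'\big[(z-x)^4+(x-y)^4\big]=9p'(x^4+y^4+z^4)+(p-p')(y-z)^4 .$$

We bound the last term with (B.4), using the right inequality if $p>p'$ and the left one if $p<p'$. The last two columns below give the resulting coefficients.

| Triple | Classes | $r,r'$ | $p,p'$ | $x^4$ | $y^4,z^4$ |
|---|---|---|---|---|---|
| I, unpaired pair a corner | 3; 1, 1 | 4, 3 | 16, 30 | 340 | 214 |
| I, unpaired pair straight | 4; 2, 2 | 4, 2 | 8, 22 | 268 | 142 |
| II, three perpendicular half-links | 2; 1, 1 | 2, 2 | 22, 20 | 178 | 196 |
| II, two of the three opposite, fixed singlet a corner | 3; 1, 1 | 2, 1 | 8, 10 | 100 | 82 |
| II, fixed singlet straight | 4; 3, 3 | 2, 1 | 4, 4 | 36 | 36 |

Each state lies in one triple of type I and four of type II. Adding its direct contribution, the total coefficient of $\langle w,v\rangle^4$ is

$$\begin{aligned}
\text{class 1:}&\quad1630+214+2\cdot196+2\cdot82=2400=240\cdot10,\\
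\text{class 2:}&\quad1782+142+4\cdot178=2636<240\cdot11,\\
\text{class 3:}&\quad328+340+2\cdot100+2\cdot36=940<240\cdot4,\\
\text{class 4:}&\quad268+4\cdot36=412<240\cdot2 .
\end{aligned}$$

This proves (B.1) with $\gamma_3=240$, and completes the proof of (3). ∎
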